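\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\g{\mathfrak{g}}
\def\t{\mathfrak{t}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title[Tori in $\HH^1$ by linear algebra]{Tori in $\HH^1$ and fundamental groups, by linear algebra}
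\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 16G20 (Primary) 16W25, 17B50 (Secondary)}
\keywords{Hochschild cohomology, fundamental group, diagonalizable derivation, maximal torus}

\begin{document}

\begin{abstract}
Briggs and Rubio y Degrassi showed that each maximal diagonalizable subalgebra, or equivalently each maximal torus, in the first Hochschild cohomology of a finite dimensional algebra is dual to the fundamental group of a presentation. We give a short proof. For diagonalizable subalgebras the argument is linear algebra, it does not depend on the characteristic, and it gives the isomorphism over every field. The statement for tori then follows by comparing definitions.
\end{abstract}

\maketitle

\section*{Introduction}

The derivations of a finite dimensional algebra $A$, taken modulo the inner ones, form the Hochschild cohomology Lie algebra $\HH^1(A)$. A subalgebra of $\HH^1(A)$ is called \emph{diagonalizable} if it is the image of a space of derivations having a common eigenbasis in $A$.

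Such subalgebras arise from the homotopy theory of quivers with relations. A presentation $\nu\colon kQ\to A$ with kernel $I$ has a fundamental group $\pi_1(Q,I)$ \cite{MP}, and there is a linear map
\[
\theta_\nu\colon \pi_1(Q,I)^\vee=\Hom(\pi_1(Q,I),k^+)\longrightarrow\HH^1(A)
\]
with diagonalizable image. It was constructed by Assem and de la Pe\~na \cite{AP} and studied further by Farkas, Green and Marcos \cite{FGM} and by de la Pe\~na and Saor\'in \cite{DS}. For triangular algebras, Le Meur showed that every diagonalizable subalgebra lies in one of these images \cite[Proposition 2.6]{Le}. Briggs and Rubio y Degrassi \cite{BR} removed the triangularity hypothesis, and found that non-admissible presentations must then be allowed. Our purpose is to give a simpler proof of their theorem \cite[Theorem 1]{BR}.

\begin{theorema}\label{A}
Let $k$ be any field, $A$ a finite dimensional $k$-algebra, and $\t$ a maximal diagonalizable subalgebra of $\HH^1(A)$. Then $A$ has a presentation $\nu$ for which $\theta_\nu$ maps $\pi_1(Q,I)^\vee$ isomorphically onto $\t$.
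\end{theorema}

The idea is to use a common eigenbasis as the set of arrows of a quiver with one vertex. This already gives $\im(\theta_\nu)=\t$. If $\theta_\nu$ has a kernel, we adjoin one more generator, of the form $1+x$. The kernel shrinks and the image does not change.

The proof in \cite{BR} is written over an algebraically closed field, with the vertices fixed in advance, and the applications there use minimal presentations. We obtain this more precise form as well.

\begin{theorema}\label{B}
Let $A$ be a finite dimensional algebra over an algebraically closed field $k$, and let $e_1,\dots,e_n$ be any complete set of orthogonal idempotents. Every maximal diagonalizable subalgebra of $\HH^1(A)$ equals $\im(\theta_\nu)$ for a minimal presentation $\nu$ with vertices $e_1,\dots,e_n$. If the $e_i$ are primitive, then $\theta_\nu$ is injective for every minimal presentation with these vertices.
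\end{theorema}

The difficulty here is to make derivations vanish on the $e_i$ while keeping them simultaneously diagonalizable. In \cite[Sections 2 and 3]{BR} this is done by identifying maximal diagonalizable subalgebras with maximal tori, and then applying theorems on maximal tori of algebraic groups or of restricted Lie algebras, according to the characteristic. We use instead one observation, Lemma \ref{l_jordan}: if a derivation differs from a diagonalizable one by an inner derivation, then its nilpotent part is inner.

Thus tori play no part in Theorems \ref{A} and \ref{B}. They matter because their largest dimension is a derived invariant, so we also deduce the formulation in \cite[Theorems 2 and 4.1]{BR}.

\begin{theorema}\label{C}
In the setting of Theorem \ref{B}, a subalgebra of $\HH^1(A)$ is a maximal torus if and only if it is maximal diagonalizable. In particular, each maximal torus equals $\im(\theta_\nu)$ for a minimal presentation $\nu$ with vertices $e_1,\dots,e_n$. If the $e_i$ are primitive, the largest dimension of a torus is the largest value of $\dim_k\pi_1(Q,I)^\vee$ over all minimal presentations with these vertices.
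\end{theorema}

In characteristic zero tori are defined through algebraic groups, and to unwind that definition we quote two basic facts about them. No theorem about maximal tori is used. The primitivity hypothesis, which is not made in \cite{BR}, cannot be dropped from the last assertions of Theorems \ref{B} and \ref{C}; see Example \ref{e_primitive}.

\subsection*{Outline}
Section \ref{s_pi} defines $\theta_\nu$ and computes its image and kernel. Section \ref{s_diag} contains the proofs of Theorems \ref{A} and \ref{B}. In Section \ref{s_tori} we recall the two definitions of a torus and deduce Theorem \ref{C}.

\section{Characters of the fundamental group}\label{s_pi}

Let $A$ be a finite dimensional algebra over an arbitrary field $k$. Fix nonzero orthogonal idempotents $e_1,\dots,e_n$ with sum $1$, and let $E$ be their linear span. We write $\ad(c)$ for the inner derivation $a\mapsto ca-ac$, and a bar denotes the image in $\HH^1(A)=\Der(A)/\Inn(A)$.

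A \emph{presentation} with vertices $e_1,\dots,e_n$ is a surjective algebra homomorphism $\nu\colon kQ\to A$, where $Q$ is a finite quiver on $\{1,\dots,n\}$, which sends the trivial path at $i$ to $e_i$. As in \cite{BR}, the kernel $I$ need not be admissible. We only consider presentations which send no arrow to zero. To give one is to give finitely many nonzero elements in each $e_jAe_i$, the arrows from $i$ to $j$, which together with $E$ generate $A$. The presentation is \emph{minimal} if no arrow can be omitted.

A \emph{minimal relation} is a nonzero element of $I$ such that, when it is written in the basis of paths, no proper nonempty subsum lies in $I$. The minimal relations span $I$, by induction on the number of terms. The paths in a minimal relation are parallel, as one sees by multiplying with trivial paths.

\begin{definition}
A \emph{walk} is a path formed from arrows and their formal inverses. \emph{Homotopy} is the smallest equivalence relation on walks, compatible with concatenation, in which each arrow cancels against its inverse and any two paths in the same minimal relation are equivalent. Choose a base vertex in each connected component of $Q$. The \emph{fundamental group} $\pi_1(Q,I)$ is the product, over the base vertices, of the groups of homotopy classes of closed walks at these vertices.
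\end{definition}

A $k$-valued function $w$ on the arrows extends additively to walks, with $w(\alpha^{-1})=-w(\alpha)$ and with value zero on trivial paths. It defines a derivation $\partial_w$ of $kQ$ by $\partial_w(\gamma)=w(\gamma)\gamma$ for each path $\gamma$. Call $w$ a \emph{weight} if it is constant on the paths of each minimal relation, or equivalently on each homotopy class. In this case the minimal relations are eigenvectors of $\partial_w$, so $\partial_w$ preserves $I$ and induces a derivation of $A$.

\begin{definition}
For each vertex $i$ choose a walk $\tau_i$ to $i$ from the base vertex of its component. A character $f\in\pi_1(Q,I)^\vee$ gives the weight
\[
w_f(\gamma)=f(\tau_j^{-1}\gamma\tau_i)\qquad\text{for $\gamma$ a walk from $i$ to $j$},
\]
and $\theta_\nu(f)$ is the class of the derivation of $A$ induced by $w_f$.
\end{definition}

Let $D_\nu$ be the space of derivations of $A$ which vanish on $E$ and have $\nu(\alpha)$ as an eigenvector for every arrow $\alpha$. It contains $\ad(E)$. It is simultaneously diagonalizable, since the images of the paths span $A$. The next lemma is essentially known; compare \cite[Lemma 2.5]{Le} and the proof of \cite[Theorem 4.1]{BR}.

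\begin{lemma}\label{l_theta}
There is an isomorphism $\pi_1(Q,I)^\vee\cong D_\nu/\ad(E)$ under which $\theta_\nu$ becomes the natural map to $\HH^1(A)$. Thus $\im(\theta_\nu)=\overline{D_\nu}$ is diagonalizable, and $\theta_\nu$ is injective if and only if $D_\nu\cap\Inn(A)=\ad(E)$.
\end{lemma}

\begin{proof}
Given $d\in D_\nu$, let $w(\alpha)$ be its eigenvalue on $\nu(\alpha)$. Then $\nu\partial_w=d\nu$, so $I$ is stable under $\partial_w$, and hence contains the components of each of its elements in the eigenspaces of $\partial_w$. The components of a minimal relation are subsums, so only one of them is nonzero. Therefore $w$ is a weight, and we may identify $D_\nu$ with the space of weights.

Under this identification $\ad(\sum z_ie_i)$ takes the value $z_j-z_i$ on walks from $i$ to $j$. Restricting weights to closed walks therefore gives a map $D_\nu/\ad(E)\to\pi_1(Q,I)^\vee$. It is inverse to $f\mapsto w_f$. Indeed, $w_f$ restricts to $f$; and if $w$ restricts to $f$, then $w(\gamma)-w_f(\gamma)=w(\tau_j)-w(\tau_i)$ for $\gamma$ from $i$ to $j$, so $w-w_f\in\ad(E)$.
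\end{proof}

\section{Diagonalizable subalgebras of Hochschild cohomology}\label{s_diag}

\subsection{Arbitrary fields}
For Theorem \ref{A} we use the single vertex $e_1=1$, so that $\ad(E)=0$. Each finite generating set $X\subseteq A\smallsetminus\{0\}$ then gives a presentation $\nu$, and we write $D_X$ for $D_\nu$.

\begin{proof}[Proof of Theorem \ref{A}]
If $X$ is a common eigenbasis for derivations representing $\t$, then $\t\subseteq\overline{D_X}$, with equality because $\t$ is maximal. Among all $X$ with $\overline{D_X}=\t$, choose one with $\dim D_X$ least. By Lemma \ref{l_theta} it suffices to show that $D_X$ contains no nonzero inner derivation.

Suppose that $\delta$ is one. Pick $x\in X$ with $\delta(x)\neq0$, and note that $x$ is not a scalar. Put $X'=X\cup\{1+x\}$. Since $d(1+x)=d(x)$ for every derivation $d$, while $kx\cap k(1+x)=0$, we have
\[
D_{X'}=\{d\in D_X : d(x)=0\}.
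\]
Hence $D_X=D_{X'}\oplus k\delta$. As $\delta$ is inner, $\overline{D_{X'}}=\t$, contrary to the choice of $X$.
\end{proof}

\subsection{Prescribed vertices}
From now on $k$ is algebraically closed and $e_1,\dots,e_n$ are arbitrary. An endomorphism $f$ of a finite dimensional vector space is uniquely a sum $f_\sss+f_\nil$ of a diagonalizable and a nilpotent endomorphism which commute, and both are polynomials in $f$ without constant term. By uniqueness, the nilpotent part of $f\otimes1+1\otimes g$ is $f_\nil\otimes1+1\otimes g_\nil$. If a linear map $h$ satisfies $hf=gh$, then it respects generalized eigenspaces, and so $hf_\nil=g_\nil h$.

\begin{lemma}\label{l_jordan}
Let $d=\delta+\ad(c)$, where $\delta$ is a diagonalizable derivation and $c\in A$. Then $d_\nil$ is an inner derivation. Hence $d_\sss$ is a derivation with the same class as $d$.
\end{lemma}

\begin{proof}
Define $u\colon A\to A$ by $u(a)=\delta(a)+ca=d(a)+ac$. These two expressions give
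\[
u(ab)=u(a)b+a\delta(b)=d(a)b+au(b).
\]
In other words, the multiplication $A\otimes A\to A$ intertwines both $u\otimes1+1\otimes\delta$ and $d\otimes1+1\otimes u$ with $u$. Taking nilpotent parts, and using $\delta_\nil=0$, we obtain
\[
u_\nil(ab)=u_\nil(a)b=d_\nil(a)b+au_\nil(b).
\]
By the first equality $u_\nil$ is left multiplication by $c'=u_\nil(1)$. The second, with $b=1$, then says that $d_\nil=\ad(c')$.
\end{proof}

For triangular algebras the next result is \cite[Propositions 2.3 and 2.6]{Le}. The first step of the proof is well known \cite[Proposition 1]{DS}, and the second is modelled on the usual argument for lifting tori, as in \cite[Chapter 2]{SF}.

\begin{proposition}\label{p_main}
Let $\t\subseteq\HH^1(A)$ be an abelian subalgebra, each element of which has a diagonalizable representative. Then $\t\subseteq\im(\theta_\nu)$ for a minimal presentation $\nu$ with vertices $e_1,\dots,e_n$.
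\end{proposition}

\begin{proof}
Let $\g$ be the Lie algebra of derivations which vanish on $E$ and have class in $\t$. By the Leibniz rule any derivation $d$ agrees on $E$ with $\ad(\sum_i d(e_i)e_i)$, so $\overline{\g}=\t$.

Choose a subspace $D\subseteq\g$ which is maximal among those acting simultaneously diagonalizably on $A$. We claim that $\overline{D}=\t$. The operators $[\delta,-]$ with $\delta\in D$ are simultaneously diagonalizable on $\End_k(A)$, hence on the invariant subspace $\g$. So it is enough to show that $\bar d\in\overline{D}$ for each common eigenvector $d\in\g$. If $[\delta,d]=\lambda d$ with $\lambda\neq0$ for some $\delta\in D$, then $\bar d=0$ because $\t$ is abelian. Otherwise $d$ commutes with $D$. Then $d_\sss$ also commutes with $D$ and vanishes on $E$, and by Lemma \ref{l_jordan} it is a derivation with class $\bar d$. Thus $d_\sss\in\g$, and maximality forces $d_\sss\in D$. This proves the claim.

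Each $e_jAe_i$ is stable under $D$, so it has a basis of common eigenvectors. Take these as arrows, and omit redundant ones until the presentation $\nu$ is minimal. Then $D\subseteq D_\nu$, so $\t\subseteq\im(\theta_\nu)$ by Lemma \ref{l_theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{p_main}, a maximal diagonalizable subalgebra lies in $\im(\theta_\nu)$ for a minimal presentation with the given vertices. Equality holds because $\im(\theta_\nu)$ is diagonalizable.

Now let the $e_i$ be primitive, and let $\nu$ be any presentation with these vertices. If $\ad(c)\in D_\nu$, then $c$ commutes with every $e_i$, so $c\in\bigoplus_i e_iAe_i$. Each $e_iAe_i$ is local with residue field $k$, so $c=z+r$ with $z\in E$ and $r$ nilpotent. The derivation $\ad(r)=\ad(c)-\ad(z)$ is nilpotent, and it is diagonalizable because it lies in $D_\nu$. Hence it is zero and $\ad(c)\in\ad(E)$. By Lemma \ref{l_theta}, $\theta_\nu$ is injective.
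\end{proof}

For admissible presentations the injectivity of $\theta_\nu$ is due to \cite{AP,DS,FGM}.

\section{Comparison with tori}\label{s_tori}

The field $k$ remains algebraically closed. We use the definitions of a torus from \cite[Section 3]{BR}. These depend on the characteristic, and we recall each in turn and check the following statement for it.

\begin{lemma}\label{l_tori}\leavevmode
\begin{enumerate}
\item A torus in $\HH^1(A)$ is abelian, and each of its elements has a diagonalizable representative.
\item For every presentation $\nu$, the subalgebra $\overline{D_\nu}$ is contained in a torus.
\end{enumerate}
\end{lemma}

\subsection{Characteristic zero}
The differential of the quotient map of affine algebraic groups $\Aut(A)\to\Out(A)$ is the projection $\Der(A)\to\HH^1(A)$ \cite[Th\'eor\`eme 1.2.1.1]{St}. By definition, a \emph{torus} in $\HH^1(A)$ is the Lie algebra of an algebraic torus in $\Out(A)$, that is, of a closed subgroup isomorphic to some $(k^\times)^r$. We need two facts about affine algebraic groups.
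\begin{itemize}
\item Elements of their Lie algebras have a Jordan decomposition. It is the usual one for closed subgroups of ${\rm GL}(V)$, and it is preserved by differentials of homomorphisms \cite[4.4]{Bo}.
\item A homomorphic image of an algebraic torus is an algebraic torus \cite[8.4, 8.5]{Bo}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{l_tori} in characteristic zero]
(1) An algebraic torus $T\subseteq\Out(A)$ is isomorphic to a group of diagonal matrices. So $\Lie(T)$ is abelian, and each $x\in\Lie(T)$ is its own semisimple part. If the derivation $d$ represents $x$, then by the first fact so does $d_\sss$.

(2) Weights are defined by linear equations with integer coefficients, so $D_\nu$ has a basis of integer valued weights $w_1,\dots,w_r$. Let $(t_1,\dots,t_r)\in(k^\times)^r$ act on $kQ$ by multiplying each path $\gamma$ by $\prod_l t_l^{w_l(\gamma)}$. This rescales every minimal relation, so it defines a homomorphism $(k^\times)^r\to\Aut(A)$, whose differential has image $D_\nu$. The image of $(k^\times)^r$ in $\Out(A)$ is an algebraic torus whose Lie algebra contains $\overline{D_\nu}$.
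\end{proof}

\subsection{Positive characteristic}
In characteristic $p$, taking $p$th powers of derivations induces an operation $x\mapsto x^{[p]}$ on $\HH^1(A)$. It makes $\HH^1(A)$ a restricted Lie algebra; in particular it is additive and Frobenius semilinear on commuting elements. By definition, a \emph{torus} is an abelian subalgebra, closed under this operation, in which every $x$ is a linear combination of the $x^{[p]^j}$ with $j\geq1$.

\begin{proof}[Proof of Lemma \ref{l_tori} in characteristic $p$]
(1) Let $x=\bar d$ lie in a torus. Each $x^{[p]^m}$ lies in the same torus, so it is a combination of the $x^{[p]^j}$ with $j>m$. Substituting repeatedly, we write $x$ as a combination of the $x^{[p]^j}$ with $p^j\geq\dim A$. For such $j$ we have $d^{p^j}=(d_\sss)^{p^j}$. Thus $x$ is represented by a polynomial in $d_\sss$, which is diagonalizable.

(2) The space $D_\nu$ is abelian and closed under $p$th powers. For $d\in D_\nu$, let $V$ be the span of the $d^{p^j}$ with $j\geq0$. The $p$th power map $V\to V$ is semilinear, and it is injective because the elements of $V$ are diagonalizable. Since $k$ is perfect it is surjective, so $d$ is a combination of the $d^{p^j}$ with $j\geq1$. Hence $\overline{D_\nu}$ is a torus.
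\end{proof}

\subsection{Maximal tori and their dimension}
The characteristic is now arbitrary.

\begin{proof}[Proof of Theorem \ref{C}]
Consider the subalgebras $\im(\theta_\nu)$, for $\nu$ minimal with the given vertices. Every diagonalizable subalgebra and every torus is contained in one of them, by Proposition \ref{p_main} and Lemma \ref{l_tori}(1). Conversely, each of them is diagonalizable and is contained in a torus, by Lemmas \ref{l_theta} and \ref{l_tori}(2). The three families therefore have the same maximal members, and the same largest dimension. If the $e_i$ are primitive, then $\dim_k\im(\theta_\nu)=\dim_k\pi_1(Q,I)^\vee$ by Theorem \ref{B}.
\end{proof}

\begin{example}\label{e_primitive}
Let $A$ be the path algebra of $1\xrightarrow{a}2\xrightarrow{b}3$ modulo $ba$, with trivial paths $\varepsilon_1,\varepsilon_2,\varepsilon_3$. A derivation vanishing on the $\varepsilon_i$ rescales $a$ and $b$, so it is a combination of $\ad(\varepsilon_1)$ and $\ad(\varepsilon_3)$. Thus $\HH^1(A)=0$.

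Now prescribe the vertices $e_1=\varepsilon_1+\varepsilon_3$ and $e_2=\varepsilon_2$. The derivation $\ad(\varepsilon_3)$ is the identity on $e_1Ae_2=kb$ and is zero on the other three spaces $e_jAe_i$. It therefore lies in $D_\nu$ for every presentation $\nu$ with these vertices. It does not lie in $\ad(E)$, whose elements have opposite eigenvalues on $a$ and $b$. By Lemma \ref{l_theta}, $\pi_1(Q,I)^\vee\neq0$ for all these presentations, including the minimal ones. So for this choice of vertices $\theta_\nu$ is never injective, and the dimension formula of Theorem \ref{C} fails.
\end{example}

\end{document}
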